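\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
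\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\mathrm{a}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\musupp}{\mu\mathrm{supp}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\pr}{pr}

\title{Universal sheaf quantization over the Novikov ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ike and Kuwagaki showed that a possibly non-exact Lagrangian brane has a sheaf quantization modulo some positive power $T^c$ of the Novikov variable. In this paper, we give an explicit lower bound for $c$, and we determine the range of $c$ for embedded Lagrangians. We prove that the universal local system on an embedded graded Lagrangian can always be quantized with $c=\infty$. The endomorphism algebra of the quantization deforms the chains on the based loop space, and its modules are all the sheaves microsupported on the Lagrangian. As a consequence, for every $c\le\infty$, the quantizations of a brane of finite rank correspond bijectively to the bounding cochains, up to gauge, of a curved $A_\infty$-algebra of finite rank. We assume no rationality and use no holomorphic curves.
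\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background: Quantization of non-exact Lagrangians}
A sheaf quantization of a Lagrangian $L$ in $T^*M$ is a sheaf on $M\times\bR_t$ whose microsupport reduces to $L$. The idea is due to Tamarkin~\cite{Tam18}. Guillermou~\cite{Gui} quantized compact exact Lagrangians, and Nadler--Shende~\cite{NS} treated exact Lagrangians in Weinstein manifolds. In the non-exact case, Floer theory~\cite{FOOO} predicts obstructions, ordered by the powers of the Novikov variable $T$. Asano--Ike~\cite{AI23} quantized rational immersions below the rationality constant.

Ike--Kuwagaki~\cite{IK} proved two general theorems. The first, \cite[Theorem~1.1]{IK}, says that an end-conic brane has a quantization modulo $T^c$ for \emph{some} $c>0$. It provides a value of $c$ only if the period group $\bG_L$ is discrete. The second, \cite[Theorem~1.2]{IK}, says that the Maurer--Cartan elements of certain curved dgas map \emph{onto} the quantizations. These dgas have infinite rank and depend on a sufficiently fine monoid, which is chosen according to the quantization. For compact rational Lagrangians, Kuwagaki--Petr--Shende~\cite{KPS} used holomorphic curves to identify the quantizations of finite rank with objects of the Fukaya category.

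It is natural to ask for which $c$ a quantization exists, and what all the sheaves supported on $L$ are. The best conceivable answer to the first question, $c=\infty$, turns out to be false for local systems of finite rank. We show that it is true for the universal local system, and that this one object answers both questions.

\subsection{Our results}
Let $X$ be an open subset of $T^*M$. Besides $T^*M$ itself, this includes $Y\times T^*\bR^k$ for any stably polarized Liouville manifold $Y$ and large $k$ (Example~\ref{ex:liouville}). We write $\mu_L(X)$ for the part of the Tamarkin category of $X$ supported on $L$, with no finiteness condition. It is linear over the Tamarkin category $\cT$ of a point. Working modulo $T^c$ means working with modules over an algebra $R_c\in\cT$, and working equivariantly for a subgroup $\bG\subset\bR$ means replacing $R_c$ with $R_c^\bG$. The value $c=\infty$ is allowed.

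We say that $L$ has \emph{size} $(r,\rho)$ if it has a Weinstein neighborhood of radius $r$ for a complete metric of injectivity radius at least $\rho$ (Definition~\ref{def:size}). Compact Lagrangians and end-conic Lagrangians have positive size. Our first theorem makes the existence theorem explicit and upgrades it to an equivalence of categories.

\begin{theorem}[Low energy, Proposition~\ref{prop:exist} and Theorem~\ref{thm:low}]\label{thm:A}
Let $L$ have size $(r,\rho)$.
\begin{enumerate}
\item Every brane on $L$, possibly immersed, has a $\bG_L$-equivariant sheaf quantization modulo $T^c$ for every $c<r\rho$.
\item If $L$ is embedded and $\delta<r\rho/3$, then $\mu_L(X;R_\delta)$ is equivalent to the category of twisted local systems of $R_\delta$-modules on $L$.
\end{enumerate}
\end{theorem}

We fix such a $\delta$. Let $C$ be the twisted chain algebra of the based loop space of $L$. For a brane, it is the usual chain algebra, with a second grading given by the periods. The following is our main theorem.

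\begin{theorem}[Universal SQ, Theorems~\ref{thm:univ} and~\ref{thm:morita}]\label{thm:B}
Let $L$ be embedded, of positive size, and with vanishing Maslov class. Then the quantization modulo $T^\delta$ of the universal local system lifts to an object $\cU\in\mu_L(X)$, unique up to isomorphism. The algebra $\cA=\uEnd(\cU)$ is congruent to $C$ modulo $T^\delta$. For every $c\in(0,\infty]$ and every $\bG\subset\bR$, there is an equivalence
\[
\mu_L(X;R_c^\bG)\simeq\Mod_{\cA\otimes R_c^\bG}(\cT).
\]
\end{theorem}

There is no unobstructedness hypothesis here, and no bounding cochain is chosen. The obstructions for a given local system are the relations of $\cA$. This leads to a sharper form of the second theorem of Ike--Kuwagaki.

\begin{theorem}[Bounding cochains, Theorem~\ref{thm:bc}]\label{thm:C}
Let $\bm L=(L,\bm\alpha,\cL)$ be an embedded brane of positive size and finite homotopy type, with $\cL$ of finite rank. There is a curved $A_\infty$-algebra $CF(\bm L)$ with the following properties.
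\begin{enumerate}
\item It is free of finite rank over $\Lambda_0^{\bG_L}$, and its reduction has cohomology $H^*(L;\End\cL)$.
\item It is gapped by a discrete monoid $\sigma\subset\bG_L$ which does not depend on $\cL$.
\item For every $c\in(0,\infty]$ and $\bG\supset\bG_L$, the isomorphism classes of $\bG$-equivariant sheaf quantizations of $\bm L$ modulo $T^c$ are in bijection with the gauge classes of its bounding cochains modulo $T^c$.
\end{enumerate}
\end{theorem}

Thus the admissible values of $c$ are exactly those for which one finite system of equations can be solved modulo $T^c$. In particular, $c=\infty$ is admissible whenever $H^2(L;\End\cL)=0$, for instance for every brane on a non-compact surface as above. Theorem~\ref{thm:B} is sharp in two respects: it fails without the Maslov condition, and the universal local system cannot be replaced with one of finite rank (Corollary~\ref{cor:sharp}).

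\begin{remark}\label{rem:limits}
We record what is not proved here.
\begin{enumerate}
\item We do not identify $CF(\bm L)$ with the algebra of \cite{FOOO}, so \cite[Conjecture~1.3]{IK} is not settled. For immersed Lagrangians we prove only Theorem~\ref{thm:A}(1).
\item For $X=T^*M$ and $c=\infty$, our category is $\mu^\bG_L(T^*M)$ of \cite{IK}. For finite $c$ we use $R_c$-modules, which give rise to the doubling movies of \cite{IK}. Theorem~\ref{thm:B} also holds for doubling movies (Remark~\ref{rem:movie}).
\item For other Liouville manifolds we use the model of Example~\ref{ex:liouville}. We do not compare it with the microsheaf model of \cite{IK}.
\end{enumerate}
\end{remark}

Several ideas come from earlier work. Quantizing symplectic charts modulo a small power of $T$, and then lifting by obstruction theory, is the strategy of Tamarkin~\cite{Tam15}. Our kernel is a variant of the doubling of \cite{Gui,NS}. The lifting argument is modelled on Auslander--Ding--Solberg~\cite{ADS}. In Floer theory, loop space deformations go back to Fukaya~\cite{Fuk}, and Li~\cite{Li} recently used holomorphic discs to deform the based loop algebra of a spin Lagrangian in $\bC^n$. The duality between a semi-free algebra and a finite Floer algebra appears in \cite{CHL,EL}.

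\subsection{Organization of this paper}
Section~\ref{sec:pre} fixes the categories and the microsupport estimates. Sections~\ref{sec:low}, \ref{sec:univ} and \ref{sec:bc} prove Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}, respectively. Appendix~\ref{sec:almost} contains two algebraic lemmas that remove almost zero error terms.

\subsection*{Notation}
We fix a field $\bK$. Categories of sheaves and modules are unbounded derived $\infty$-categories, and functors are derived. \emph{Connective} means concentrated in cohomological degrees $\le0$. Modules over non-commutative algebras are right modules. The manifolds $M$ and $L$ are connected. We use the microsupport $\MS$ of \cite{KS}, extended to unbounded complexes as in \cite{RS}.

\section{Tamarkin categories and the Novikov ring}\label{sec:pre}

\subsection{Coefficients}
Let $P=\bK[T^a\mid a\ge0]$, where $T^a$ has \emph{weight} $a$, and let $\fm$ be the ideal generated by the $T^a$ with $a>0$. We set $P_c=P/T^cP$ and $P_\infty=P$. Let $D(P)$ be the derived category of $\bR$-graded $P$-modules. We write $N_w$ for the part of weight $w$, and $N\la b\ra$ for $N$ with its weights raised by $b$. Completeness means derived $T$-adic completeness, taken weight by weight.

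Let $\cT$ be the category of sheaves $\cF$ on $\bR_t$ with $\cF\star\bK_{t\ge0}\simeq\cF$. It is symmetric monoidal under convolution, with unit $\one=\bK_{t\ge0}$. By \cite{Kuw,KZ}, it is the category of complete almost graded $P$-modules. We use this in the following form. There is a cocontinuous symmetric monoidal functor $(-)^\al\colon D(P)\to\cT$ sending $P\la b\ra$ to $\one\la b\ra=\bK_{t\ge-b}$. Its right adjoint $(-)_*$ is fully faithful and takes complete values. For complete $N$,
\begin{equation}\label{eq:lim}
((N^\al)_*)_w=\Hom(\one\la w\ra,N^\al)\simeq \operatorname*{Rlim}_{\epsilon\downarrow0}N_{w+\epsilon},
\end{equation}
and the fiber of $N\to(N^\al)_*$ is \emph{almost zero}, that is, its cohomology is killed by $\fm$.

We set $R_c=P_c^\al$. For finite $c$ this is $\bK_{[-c,0)}[1]$, the cone of $T^c\colon\one\la c\ra\to\one$. In a presentable $\cT$-linear category, we write $\uHom$ for the $\cT$-valued hom. Since $\operatorname{colim}_{a\to\infty}\one\la-a\ra=0$, every object of such a category satisfies
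\begin{equation}\label{eq:nak}
\cF\simeq\lim_{a\to\infty}\cF\otimes R_a,\qquad \cF\otimes R_\delta=0\ \Longrightarrow\ \cF=0 .
\end{equation}
For an $R_c$-module $\cF$ and $a\le c$, we set $\cF/T^a=\cF\otimes_{R_c}R_a$. This reduction is conservative. For $c=\infty$ this is \eqref{eq:nak}, and otherwise $\cF$ is a finite extension of translates of reductions of $\cF/T^a$.

For a subgroup $\bG\subset\bR$, let $\bK[\bG]$ have basis $e^g$ of weight $g$, and set $R^\bG_c=(\bK[\bG]\otimes P_c)^\al$. Modules over $R^\bG_\infty$ are the $\bG$-equivariant objects. By \eqref{eq:lim}, $(R_c^\bG)_*$ has no negative cohomology, and its $H^0$ in weight $g\in\bG$ is $e^g\Lambda^\bG_{<c}$. Here $\Lambda^\bG_{<c}$ is the ring of series $\sum a_hT^h$, $h\in\bG\cap[0,c)$, with finitely many terms below each $c'<c$. For $c=\infty$ it is the Novikov ring $\Lambda_0^\bG$.

\subsection{Microlocal categories}
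Let $\cT(M)$ be the category of sheaves $\cF$ on $M\times\bR_t$ with $\cF\star\bK_{t\ge0}\simeq\cF$. It is also the category of $\cT$-valued sheaves on $M$ \cite{KSZ}. The set $\musupp(\cF)\subset T^*M$ is the closure of the image of $\MS(\cF)\cap\{\tau>0\}$ under $(x,t;\xi,\tau)\mapsto(x,\xi/\tau)$. We use the following standard facts \cite{Tam18,GV,KSZ}.
\begin{itemize}
\item $\cF$ vanishes if $\musupp(\cF)$ is empty. It is locally constant on $M$ if and only if $\musupp(\cF)$ lies in the zero section.
\item The objects with $\musupp$ in a given closed set are closed under limits, colimits and the action of $\cT$.
\end{itemize}

For an open set $X\subset T^*M$, let $\mu(X)\subset\cT(M)$ be the left orthogonal of the objects whose $\musupp$ misses $X$. For $L$ closed in $X$, we set
\[
\mu_L(X)=\{\cF\in\mu(X)\mid\musupp(\cF)\cap X\subset L\}.
\]
This is a presentable $\cT$-linear category. For a commutative algebra $R$ in $\cT$, the notations $\cT(M;R)$ and $\mu_L(X;R)$ stand for $R$-modules. The microsupport of a module is that of the underlying object.

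For a continuous function $h$ on a manifold, let $P_h$ be the sheaf of graded $P$-modules whose part of weight $w$ is $\bK_{\{w+h>0\}}$. Then $P_h^\al=\bK_{t\ge h}$. Hence $\bK_{h\le t<h'}[1]=(P_{h'}/P_h)^\al$ is an $R_c$-module whenever $0\le h'-h\le c$. In particular, an object $\cE\in\mu_L(T^*M;R^\bG_c)$ gives the sheaf $\cE\otimes_{R_c}\bK_{0\le t<u}$ on $M\times\bR_{u<c}\times\bR_t$. This is a doubling movie supported on $L$ in the sense of \cite{IK}.

\begin{lemma}\label{lem:linear}
Let $\cF,\cF'\in\cT(M;R_\delta)$, and suppose that the underlying sheaves are concentrated in the same single degree. Then the spaces of morphisms and of $R_\delta$-linear morphisms $\cF\to\cF'$ agree.
\end{lemma}
\begin{proof}
The cone of $\one\to R_\delta$ is $\one\la\delta\ra[1]$. So the bar resolution presents $\Hom_{R_\delta}(\cF,\cF')$ as the limit of a tower with layers $\Hom(\cF\la n\delta\ra[2n],\cF')$, $n\ge0$. The layers with $n\ge1$ lie in degrees $\ge2$.
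\end{proof}

\subsection{Microsupport estimates}
We call an object of $\cT(N)$ \emph{tame} if, locally on $N$, its support is bounded in $t$, and its microsupport meets $\{\tau=0\}$ only in the zero section. A kernel $K\in\cT(N\times M;R_\delta)$ defines a functor $K\circ\cG=\pr_{M!}(K\otimes_{R_\delta}\pr_N^{-1}\cG)$, whose right adjoint we denote by $K^\dagger$. It also defines a relation
\[
\Gamma_K=\{(p,\eta;x,\xi)\mid(p,-\eta;x,\xi)\in\musupp(K)\}\subset T^*N\times T^*M.
\]

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item Suppose that near each point of $N\times M$ one of $K$ and $\pr_N^{-1}\cG$ is tame, and that the intersection of their supports is proper over $M$. Then $\musupp(K\circ\cG)$ lies in the closure of $\Gamma_K(\musupp\,\cG)$.
\item Suppose that $K$ is tame, with support proper over $N$. Then $\musupp(K^\dagger\cF)$ lies in the closure of $\Gamma_K^{-1}(\musupp\,\cF)$.
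\end{enumerate}
\end{lemma}
\begin{proof}
For operations over $\one$, apply \cite[Propositions 5.4.4, 5.4.5, 5.4.14]{KS}. Tameness gives both the non-characteristic condition and properness in the $t$-direction. By the bar resolution, the operations over $R_\delta$ are colimits, respectively limits, of shifts and translates of those over $\one$.
\end{proof}

A \emph{lens} is a sheaf $\cW=\bK_{f\le t<g}$, where $f\le g$ are smooth and $g-f$ has compact support. It is tame. The next lemma is a special case of a criterion of Guillermou--Viterbo~\cite{GV}.

\begin{lemma}\label{lem:lens}
Let $V$ be a Riemannian manifold and $\cF\in\cT(V)$. Suppose that $\Hom(\cW,\cF)=0$ for all lenses with $|df|,|dg|<r_1$ on the support of $g-f$. Then $\musupp(\cF)$ misses $\{|\eta|<r_1\}$.
\end{lemma}
\begin{proof}
A smooth half-space with inner conormal in $\{|\eta|<r_1\tau\}$ is locally $\{t\ge f\}$ with $|df|<r_1$. Let $g-f$ run over small bump functions that are positive at a point $x$. The sets $\{f\le t<g\}$ form a neighborhood basis of $(x,f(x))$ in $\{t\ge f\}$. So the stalk of $R\Gamma_{t\ge f}\cF$ at this point is a colimit of complexes $\Hom(\cW,\cF)$, and it vanishes.
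\end{proof}

Finally, we recall the theorem of Guillermou--Kashiwara--Schapira~\cite{GKS}. A compactly supported Hamiltonian isotopy of $T^*M$ with time-one map $\varphi$ gives a $\cT$-linear autoequivalence $\Phi$ of $\cT(M)$, and of $\cT(N\times M)$ for any $N$. It moves $\MS\cap\{\tau>0\}$ by a homogeneous lift of $\varphi$ that commutes with translations in $t$. It preserves the class of tame objects with support proper over $N$.

\section{Sheaf quantization in low energy}\label{sec:low}
In this section, we quantize the Weinstein neighborhood of $L$ modulo $T^\delta$ and prove Theorem~\ref{thm:A}.

\subsection{Lagrangians of positive size}
\begin{definition}\label{def:size}
A Lagrangian immersion $L\to X$ has \emph{size} $(r,\rho)$ if
\begin{enumerate}
\item $L$ carries a complete metric of injectivity radius at least $\rho$, and
\item the immersion extends to a proper symplectic immersion $\psi$ of $D_r^*L=\{|\eta|\le r\}$ into $X$, which is injective over every open ball of radius $\rho$.
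\end{enumerate}
When we call $L$ \emph{embedded}, we require $\psi$ to be injective.
\end{definition}

\begin{example}\label{ex:liouville}
\begin{enumerate}
\item Compact Lagrangians have positive size by Weinstein's theorem. So do Lagrangians in a Liouville manifold that are conic outside a compact set. On the end $\partial L\times[1,\infty)_s$, use the symplectization of a standard neighborhood of the Legendrian $\partial L$. In $T^*L$ it has the form $\{|\eta_{\partial L}|\le\epsilon s,\ |\eta_s|\le\epsilon\}$, so it contains a disc bundle for the cylindrical metric.
\item Let $(Y,\lambda_Y)$ be a Liouville manifold with $TY$ stably isomorphic to $E\otimes\bC$ for a real bundle $E$. Let $M$ be the total space of a complement of $E$ of large rank. The graph of $\lambda_Y$ embeds $Y$ into $T^*Y\subset T^*M$, preserving the Liouville forms, with trivial symplectic normal bundle $\bC^k$. Hence a thin Liouville domain of $Y\times\bC^k$ embeds exactly into $T^*M$. After adding the differential of a compactly supported function to the Liouville form of $T^*M$, the embedding preserves the forms. The Liouville flows then extend it to an open embedding of $X=Y\times\bC^k$. For $L\subset Y$ as in (1), the Lagrangian $L\times\bR^k\subset X$ has positive size. We take $\mu_{L\times\bR^k}(X)$ as the category of sheaves on $Y$ supported on $L$.
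\end{enumerate}
\end{example}

\subsection{Twisted local systems}
Let $\Pi$ be the Picard groupoid of the objects $\one\la a\ra[i]$ of $\cT$. Their automorphism group is $\bK^\times$. For $V\subset L$ open, let $\fB(V)$ be the groupoid of pairs consisting of a primitive of the Liouville form $\lambda|_V$ and a simple microsheaf along the corresponding Legendrian lift of $V$. The stack $\fB$ is a $\Pi$-torsor on $L$. It is the product of the $\bR$-torsor of primitives and the torsor of simple microsheaves. The latter is classified by the Maslov class and the image in $H^2(L;\bK^\times)$ of the relative second Stiefel--Whitney class \cite[Part~10]{Gui}, \cite{Jin}. As in \cite{IK}, a \emph{brane} $\bm L=(L,\bm\alpha,\cL)$ consists of a trivialization $\bm\alpha$ of this second torsor and a local system $\cL$ of finite rank.

A \emph{twisted sheaf} $\cG\in\cT^\tw(L;R)$ is a compatible family of objects $\cG_b\in\cT(V;R)$, $b\in\fB(V)$, with $\cG_{N\otimes b}\simeq N^{-1}\otimes\cG_b$ for $N\in\Pi$. We write $\Loc^\tw(L;R)$ for the locally constant ones.

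Fix a base point $p_0$ and an object of $\fB$ near it. The stalk functor on $\Loc^\tw(L;R)$ is conservative, cocontinuous and linear. It is corepresented by the \emph{universal local system} $U$. We have $\uEnd_R(U)=C\otimes R$, where $C$ is the colimit of the monodromy $\Omega_{p_0}L\to\Pi$, regarded as a weight-graded dga over $\bK$. The component of a loop is shifted in degree by its Maslov index and in weight by its period, with signs that play no role below. Thus \emph{$C$ is connective if the Maslov class vanishes}. Given $\bm\alpha$, we have $C=C_{-*}(\Omega_{p_0}L;\bK)$, with weights in $\bG_L=\lambda(H_1(L))$.

\subsection{The model kernel}
Let $\delta<r\rho$ and $R=R_\delta$. Choose $0<r_1<r_2<r$ such that $s=\delta/(r_2-r_1)<\rho$. With $d$ the distance on $L$, we set
\[
Z=\{(p,x,t)\mid r_2d(p,x)-\delta\le t<r_1d(p,x)\},\qquad K_0=\bK_Z[1]\in\cT(L\times L;R).
\]
This is an $R$-module because the height of $Z$ is at most $\delta$. It is supported in $\{d\le s\}$, and its restriction to the diagonal $\Delta$ is $R$. So the functor $Q_0=K_0\circ(-)$ has a natural morphism to the identity. We write $\Gamma=\Gamma_{K_0}$.

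\begin{lemma}\label{lem:K0}
\begin{enumerate}
\item $K_0$ is tame, and $\Gamma\subset\{d(p,x)\le s,\ |\eta|=|\xi|\le r_2\}$. At the points of $\Gamma$ with $|\eta|<r_1$, we have $(p,\eta)=(x,\xi)$.
\item If $\cG$ is tame on an open set $V$, then the cone of $Q_0\cG\to\cG$ has no $\musupp$ in $\{|\eta|<r_1\}$ over $V$.
\item $Q_0\cG\to\cG$ is an isomorphism if $\cG$ is locally constant, or if $\cG$ is tame with $\musupp(\cG)\subset\{|\eta|<r_1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $K_0$ is the cone of $\bK_{t\ge h}\to\bK_{t\ge h'}$, where $h=r_2d-\delta$ and $h'=\max(h,r_1d)$. Both functions are Lipschitz, so $K_0$ is tame. Off the diagonal, the covectors of $K_0$ are the differential of $d$ multiplied by numbers in $[-r_2,-r_1]$, and both partial gradients of $d$ have length one. Near the diagonal, write $x=\exp_pv$, so that $d=|v|$. The sheaf $\bK_{t\ge r_i|v|}$ is constant in $p$ and has the covectors $|\xi|\le r_i$ at $v=0$. This proves (1).

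Let $K_1$ be the extension by zero of $K_0|_{L^2\setminus\Delta}$. It is tame off $\Delta$, and $K_1\circ\cG$ is the fiber of $Q_0\cG\to\cG$. In polar coordinates, $\bK_{\{t\ge r_i|v|,\,v\ne0\}}$ is a proper direct image of $\bK_{\{\varrho>0,\,t\ge r_i\varrho\}}$. The microsupport of the latter lies in the cone spanned by $dt-r_id\varrho$ and $-d\varrho$. Hence $\Gamma_{K_1}\subset\{|\eta|=|\xi|\ge r_1\}$. Now Lemma~\ref{lem:est}(1) gives (2) and the tame case of (3).

For the locally constant case, fix $x$. On the closed ball of radius $s$ around $x$, the non-empty sublevel sets of $d(\cdot,x)$ are closed balls containing $x$. Hence $R\Gamma_c(L;K_0(\cdot,x))\to R$ is an isomorphism, and so is $(Q_0\cG)_x\to\cG_x$.
\end{proof}

\subsection{Gluing the kernel}
\begin{lemma}\label{lem:chart}
Let $B\subset L$ be an open ball of radius less than $\rho$. Let $i$ be an open embedding of a neighborhood of $\overline B$ into $M$, with cotangent lift $i_\sharp$. There is a compactly supported Hamiltonian diffeomorphism $\varphi$ of $T^*M$ with $\varphi\circ i_\sharp=\psi$ on $D=D^*_rL|_{\overline B}$.
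\end{lemma}
\begin{proof}
First scale the fibers of $D$ strongly, and then apply the cotangent lift of a radial contraction of $B$. This gives an isotopy of embeddings $\kappa_u\colon D\to D$ with $\kappa_0=\mathrm{id}$ and $\kappa_u^*\omega=a_u\omega$ for constants $a_u>0$. We can arrange that $\kappa_1(D)$ is as close to the center as we like. For a symplectic embedding $e\colon D\to T^*M$, compose $e\circ\kappa_u$ with the fiberwise scaling by $a_u^{-1}$. The result is an isotopy of symplectic embeddings starting at $e$. Any two symplectic embeddings are isotopic near the center, so $i_\sharp$ and $\psi$ are isotopic on $D$. Since $D$ is compact and contractible, the isotopy extends to a Hamiltonian one.
\end{proof}

The functor $\Psi=\Phi\circ i_!\colon\cT(B)\to\cT(M)$ is $\cT$-linear and fully faithful, with right adjoint $i^{-1}\Phi^{-1}$. Let $V$ be an open set such that $B$ contains the closed $s$-ball around each of its points. Applying $\Psi$ in the second variable to $K_0|_{V\times B}$, we get a \emph{model kernel} $K\in\cT(V\times M;R)$. It is tame, its support is proper over $V$, and $\Gamma_K=(\mathrm{id}\times\psi)(\Gamma|_V)$.

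Let $\fK$ be the stack on $L$ of the $R$-module kernels that are locally isomorphic to $N\otimes K$, with $N\in\Pi$ and $K$ a model kernel.

\begin{lemma}\label{lem:torsor}
The stack $\fK$ is a $\Pi$-torsor, equivalent to $\fB$.
\end{lemma}
\begin{proof}
Let $K=\Psi K_0$ and $K'=\Psi'K_0$ be model kernels over a small ball $V$. Over a ball containing the $s$-neighborhood of $V$, the two constructions use two homogeneous lifts of $\psi$. These differ by a constant translation in $t$. After translating $K'$, the sheaf $\cF=\Phi^{-1}K'$ therefore has the same microsupport as $i_!K_0$ off the zero section. We identify $Z|_V$ with its image in $V\times M\times\bR$.

The sheaf $\cF$ is locally constant off $\partial Z$. It vanishes on the connected set outside $\overline Z$, because its support is proper over $V$. On the contractible interior of $Z$ it is constant, say with stalk $N$. Its restriction to a vertical line lies in $\cT$, so it has microsupport in $\{\tau\ge0\}$. This restriction is therefore constant on the half-open interval cut out by $Z$, and zero elsewhere. Let $j$ be the inclusion of the interior of $Z$. Then $j_*j^{-1}\cF=N_{\overline Z}$. We have just seen that $\cF\to N_{\overline Z}$ is an isomorphism at the points of $Z$, and that $\cF$ vanishes off $Z$. Hence $\cF\simeq N_Z$.

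Since $\Psi'$ is fully faithful and $Z|_V$ is contractible, $\End(N)=\End(K')=\End(K_0|_V)=\bK$. So $N$ is a shift of $\bK$. By Lemma~\ref{lem:linear}, the isomorphism between $\cF$ and a shift of $i_!K_0$ is $R$-linear in a unique way, and the $R$-linear automorphisms of $K$ are $\bK^\times$. Thus $\fK$ is a $\Pi$-torsor.

Let $R_V$ be the extension by zero of the constant sheaf on $V$. We have $K\circ R_V=\Psi Q_0R_V$. By Lemma~\ref{lem:K0}(2), microlocally along $\psi(V)$ this agrees with the image of $\bK_{V\times[-\delta,0)}[1]$ under a quantized contact transformation. So it is simple along two Legendrian lifts of $V$, which differ by $\delta$. Send $K$ to its microsheaf along the upper lift. This is functorial, $\Pi$-equivariant and compatible with shrinking $V$. It defines a morphism of $\Pi$-torsors $\fK\to\fB$, which is necessarily an equivalence.
\end{proof}

For $\cG\in\cT^\tw(L;R)$, the objects $K\otimes_R\pr_L^{-1}\cG_K$ with $K\in\fK(V)$ now glue on $L\times M$. Pushing forward by $\pr_{M!}$ gives a cocontinuous $R$-linear functor
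\[
Q\colon\cT^\tw(L;R)\to\cT(M;R).
\]
Let $Q^\dagger$ be its right adjoint. For $j\colon V\hookrightarrow L$ and $K\in\fK(V)$, we have $Qj_!=K\circ(-)$ and $j^{-1}Q^\dagger=K^\dagger$.

\begin{lemma}\label{lem:Q}
The functor $Q$ takes values in $\mu(X;R)$, and
\begin{equation}\label{eq:Q}
\musupp(Q\cG)\cap X\subset\psi\bigl(\Gamma(\musupp\,\cG)\bigr),\qquad
\musupp(Q^\dagger\cF)\subset\Gamma^{-1}\bigl(\psi^{-1}(\musupp\,\cF)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Both projections of $\Gamma$ are proper, and so is $\psi$. So the right-hand sides are closed in $X$ and $T^*L$, respectively. The second inclusion is then Lemma~\ref{lem:est}(2). It shows that $Q^\dagger$ kills the modules whose $\musupp$ misses $X$, so $Q$ takes values in $\mu(X;R)$.

For compactly supported $\cG$, the first inclusion follows as in Lemma~\ref{lem:est}(1), since the estimate for the tensor product is local on $L$. In general, $Q\cG=\operatorname{colim}Q(\cG_{V_n})$ for an exhaustion of $L$ by relatively compact open sets $V_n$. Truncating adds to the bound only points of $\psi(D_r^*L)$ that lie over the $s$-neighborhood of $L\setminus V_n$. These closed subsets of $X$ decrease to the empty set.
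\end{proof}

Let $\bm L$ be a brane and $\bG\supset\bG_L$. We regard $\cL_{p_0}\otimes R^\bG_\delta$ as a $C$-module, on which a loop of weight $w$ acts by its monodromy times $e^w$. This is a twisted local system. We call its image $\cS_{\bm L}$ under $Q$ the \emph{standard sheaf quantization}.

\begin{proposition}\label{prop:exist}
The object $\cS_{\bm L}$ is supported on the image of $L$. Along each branch of $L$, it is microlocally the sum of the $\bG$-translates of the double of $\bm\alpha\otimes\cL$. In particular, for $X=T^*M$ its doubling movie is a sheaf quantization of $\bm L$ in $\mu^\bG(T^*M;u<\delta)$ in the sense of \cite{IK}.
\end{proposition}
\begin{proof}
Let $\cG$ be a twisted local system. The relation $\Gamma$ preserves the zero section, so $Q\cG$ is supported on $\psi(L)$ by \eqref{eq:Q}. Let $z\in\psi(L)$ have preimages $p_1,\dots,p_m\in L$, and let $V_a$ be a small ball around $p_a$. The cone of $\bigoplus_aQ(\cG_{V_a})\to Q\cG$ is $Q(\cG_{L\setminus\bigcup V_a})$. Its $\musupp$ misses $z$, by \eqref{eq:Q} and the injectivity of $\psi$ over $\rho$-balls. Finally, $Q(\cG_{V_a})=(K\circ R_{V_a})\otimes_R(\cG_K)_{p_a}$. The first factor is the doubled simple microsheaf which identifies $\fK$ with $\fB$.
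\end{proof}

This proves Theorem~\ref{thm:A}(1). It is asserted in \cite[\S6.4]{IK} that any two quantizations of a brane agree modulo a small power of $T$. We build this property into the definition.

\begin{definition}\label{def:SQ}
An object $\cE\in\mu_L(X;R_c^\bG)$ is a \emph{sheaf quantization of $\bm L$ modulo $T^c$} if $\cE/T^\epsilon\simeq\cS_{\bm L}/T^\epsilon$ for some $\epsilon>0$.
\end{definition}

\subsection{Classification in low energy}
From now on, $L$ is embedded. We fix $\delta<r\rho/3$ and choose $r_1,r_2$ with $3s<\rho$.

\begin{theorem}\label{thm:low}
The functor $Q$ restricts to an equivalence $\Loc^\tw(L;R)\simeq\mu_L(X;R)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:Q}, $Q$ and $Q^\dagger$ restrict to an adjunction between these categories. It suffices to show that the unit is an isomorphism and that $Q^\dagger$ is conservative.

Let $\cG$ be a twisted local system and $p\in L$. Take $\epsilon>0$ with $3s+2\epsilon<\rho$. Let $V_0\subset V_1\subset B$ be the balls around $p$ of radii $\epsilon$, $2s+\epsilon$ and $3s+2\epsilon$, and let $j\colon V_1\hookrightarrow L$. By \eqref{eq:Q}, $Q^\dagger Q(\cG_{L\setminus V_1})$ is supported within distance $2s$ of $L\setminus V_1$, so it vanishes on $V_0$. Hence, over $V_0$, the unit at $\cG$ agrees with the unit of the adjunction $Qj_!\dashv j^{-1}Q^\dagger$ at $j^{-1}\cG$.

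Trivialize the twisting on $V_1$ by a model kernel for $B$. Then $j^{-1}\cG$ is constant, say with stalk $N$, and $Qj_!=\Psi Q_0j_!$. Composing a left adjoint with a fully faithful left adjoint does not change the unit. So we may replace $Qj_!$ with $Q_0j_!$. The preceding paragraph also applies to $Q_0$ and the constant sheaf $N_L$. It identifies our morphism over $V_0$ with the unit $N_L\to Q_0^\dagger Q_0N_L$. Now $Q_0$ and $Q_0^\dagger$ preserve local systems, and $Q_0$ is isomorphic to the identity on them by Lemma~\ref{lem:K0}(3). So this unit is an isomorphism.

Next, let $\cF\in\mu_L(X;R)$ satisfy $Q^\dagger\cF=0$. Take a small ball $V\subset L$ with a model kernel, and a lens $\cW$ on $V$ as in Lemma~\ref{lem:lens}. By Lemma~\ref{lem:K0}(3), $Q(\cW\otimes R)=\Psi(\cW\otimes R)$. Hence
\[
\Hom(\cW,i^{-1}\Phi^{-1}\cF)=\Hom_R(Q(\cW\otimes R),\cF)=\Hom_R(\cW\otimes R,Q^\dagger\cF)=0 .
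\]
By Lemma~\ref{lem:lens}, $\musupp(\cF)$ misses $\psi(V)$. So it misses $L$, and therefore all of $X$. Since $\cF\in\mu(X)$, we get $\cF=0$.
\end{proof}

\section{Universal sheaf quantization}\label{sec:univ}
In this section, we assume that the Maslov class of $L$ vanishes, and we prove Theorem~\ref{thm:B}. We set $\cE=Q(U)$.

\subsection{Lifting the universal local system}
\begin{theorem}\label{thm:univ}
There exists $\cU\in\mu_L(X)$ with $\cU\otimes R\simeq\cE$ as $R$-modules. It is unique up to isomorphism.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:low}, $\uEnd_R(\cE)=(C\otimes P_\delta)^\al$. The algebra $C$ is connective, and a sequential derived limit raises degrees by at most one. So \eqref{eq:lim} gives
\begin{equation}\label{eq:ext}
\Ext^2_R(\cE,\cE\la a\ra)=0\qquad\text{for all }a\in\bR.
\end{equation}
We construct objects $\cF_n\in\mu_L(X)$ with exact triangles of $R$-modules
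\begin{equation}\label{eq:tri}
\cE\la n\delta\ra[1]\to\cF_n\otimes R\xrightarrow{q_n}\cE\to .
\end{equation}
The fiber of the multiplication $R\otimes R\to R$ is $R\la\delta\ra[1]$. Hence the action $m\colon\cE\otimes R\to\cE$ has fiber $\cE\la\delta\ra[1]$, and we take $\cF_1=\cE$ and $q_1=m$.

Suppose that $\cF_n$ is given. By \eqref{eq:ext}, the triangle \eqref{eq:tri} splits. Choose an $R$-linear retraction $\pi\colon\cF_n\otimes R\to\cE\la n\delta\ra[1]$. Then $q_n$ identifies the fiber of $\pi$ with $\cE$. Let $\pi'\colon\cF_n\to\cE\la n\delta\ra[1]$ be adjoint to $\pi$, and let $\cF_{n+1}$ be its fiber. We have $\pi=m\circ(\pi'\otimes R)$, with $m$ shifted and translated. The fibers of these three morphisms form a triangle
\[
\cF_{n+1}\otimes R\xrightarrow{q_{n+1}}\cE\to\cE\la(n+1)\delta\ra[2]\to,
\]
which is \eqref{eq:tri} for $n+1$.

By construction, $\cF_{n+1}\otimes R\to\cF_n\otimes R$ is $q_{n+1}$ followed by a section of $q_n$. So the tower $(\cF_n\otimes R)_n$ is interleaved with the constant tower $\cE$. Let $\cU$ be the limit of the $\cF_n$ in $\mu_L(X)$. The functor $-\otimes R$ is the cone of a morphism between autoequivalences, so it commutes with limits. Hence $\cU\otimes R\simeq\cE$.

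Let $\cU'$ be another lift. Then $\uHom(\cU,\cU')\otimes R\simeq(C\otimes P_\delta)^\al$, and $H^1(C)=0$. By Lemma~\ref{lem:lift}, there is a morphism $\cU\to\cU'$ which reduces to the identity of $\cE/T^{\delta/2}$. It is an isomorphism by \eqref{eq:nak}.
\end{proof}

\subsection{Generation}
We set $\cA=\uEnd(\cU)$. As $R$ is dualizable, $\cA\otimes R\simeq\uEnd_R(\cE)\simeq C\otimes R$ as $R$-algebras.

\begin{theorem}\label{thm:morita}
The functor $\uHom(\cU,-)$ is a $\cT$-linear equivalence $\mu_L(X)\simeq\Mod_\cA(\cT)$. Consequently, $\mu_L(X;R_c^\bG)\simeq\Mod_{\cA\otimes R_c^\bG}(\cT)$ for all $c$ and $\bG$, compatibly with reduction. For $c=\delta$, this is the inverse of $Q$.
\end{theorem}
\begin{proof}
For $\cF\in\mu_L(X)$, Theorem~\ref{thm:low} gives
\[
\uHom(\cU,\cF)\otimes R\simeq\uHom_R(\cE,\cF\otimes R)\simeq Q^\dagger(\cF\otimes R)_{p_0}.
\]
The right-hand side is conservative and cocontinuous in $\cF$. By \eqref{eq:nak}, so is $\uHom(\cU,-)$. This functor commutes with the invertible objects $\one\la a\ra[i]$, which generate $\cT$ under colimits, so it is $\cT$-linear. The first claim now follows from the Barr--Beck theorem \cite[Proposition~4.8.5.8]{HA}. The others follow by passing to $R_c^\bG$-modules.
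\end{proof}

\begin{remark}\label{rem:movie}
Let $X=T^*M$. A weak doubling movie supported on $L$ is an object of $\cT(M\times(0,c)_u)$ with $\musupp$ in $L\times\{\upsilon\in\{0,-1\}\}$, where $\upsilon$ is dual to $u$. The K\"unneth formula \cite[\S6.3]{KSZ} says that the category of objects supported in a product of closed sets is the tensor product over $\cT$ of the categories for the factors. So Theorem~\ref{thm:morita} identifies $\mu_L^\bG(T^*M;u<c)$ of \cite{IK} with the category of $\cA$-modules in $\mu^\bG(\mathrm{pt};u<c)$.
\end{remark}

\section{Bounding cochains}\label{sec:bc}
In this section, $L$ has a brane structure $\bm\alpha$ and the homotopy type of a finite complex. We fix $0<\delta'<\delta$.

\subsection{A finite presentation}
The algebra $C=C_{-*}(\Omega_{p_0}L;\bK)$ has a semi-free model $B_0=(\bK\la y_1,\dots,y_m\ra,d_0)$, whose generators have degrees $\le0$ and weights in $\bG_L$. This is the construction of Adams--Hilton~\cite{AH}, valid for any connected finite complex because $C_{-*}(\Omega\,-)$ preserves pushouts of connected pointed spaces. Each $1$-cell contributes a Laurent polynomial ring, which has a homogeneous model with five generators \cite{Kon}. Each higher cell contributes one generator.

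\begin{proposition}\label{prop:pres}
The algebra $\cA$ is equivalent to $B^\al$, where $B$ is the $T$-adic completion of $P\la y_1,\dots,y_m\ra$ with a weight-preserving differential $d\equiv d_0 \pmod{T^{\delta'}}$. Modulo $T^{\delta'}$, this equivalence is the given identification with $C$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lattice}, $\cA\simeq A^\al$ for a complete graded dga $A$ over $P$ with $A\otimes P_{\delta'}\simeq C\otimes P_{\delta'}$. Taking a cofibrant model and completing it, we may assume that the terms of $A$ are torsion-free and complete. Since $B_0$ is semi-free, the equivalence is represented by a quasi-isomorphism of dgas $f_0\colon B_0\otimes P_{\delta'}\to A/T^{\delta'}$.

We lift $d_0$ and $f_0$ to $d$ and $f$ by induction. Let $B^{(j)}$ and $B^{(j)}_0$ be the subalgebras on the generators of degree $>-j$, so that $B^{(0)}=P$. Suppose that $d$ and $f$ are defined on $B^{(j)}$, and let $N$ be the cone of $f\colon B^{(j)}\to A$. Then $N/T^{\delta'}$ is quasi-isomorphic to $(B_0/B_0^{(j)})\otimes P_{\delta'}$, so it has no cohomology in degree $-j+1$. The terms of $N$ are torsion-free and complete. By successive approximation, every cocycle of degree $-j$ in $N/T^{\delta'}$ lifts to a cocycle of $N$ of the same weight.

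For a generator $y$ of degree $-j$, the pair $(f_0y,d_0y)$ is such a cocycle, up to the sign convention for cones. We define $(fy,dy)$ to be a lift. After finitely many steps we obtain $f\colon B\to A$. It is a quasi-isomorphism modulo $T^{\delta'}$, and hence a quasi-isomorphism by completeness.
\end{proof}

Each $dy_j$ is a series in words in the $y_i$. The exponents of $T$ that occur are differences of weights, so they lie in $\bG_L$. Only finitely many terms have exponent below any given bound. Hence the exponents generate a discrete monoid $\sigma\subset\bG_L$, whose non-zero elements are at least $\delta'$.

\subsection{The curved algebra}
Let $H$ be the graded vector space spanned by $1$ and by elements $y_i^\vee$ of degree $1-\deg y_i$. The coefficients of the words of length $k$ in the $dy_j$ define operations $m_k$, $k\ge0$, on the span of the $y_i^\vee$ over $\Lambda_0^{\bG_L}$. The equation $d^2=0$ is equivalent to the curved $A_\infty$-relations. We extend the operations to $H\otimes\Lambda_0^{\bG_L}$ by making $1$ a strict unit.

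Let $\cL$ have rank $\ell$. It is a representation of $H^0(B_0)$, so it assigns a matrix $Y_i^\cL\in\Mat_\ell(\bK)$ to each generator of degree $0$.

\begin{definition}
We define $CF(\bm L)$ to be $\Mat_\ell(H\otimes\Lambda_0^{\bG_L})$, with its operations twisted by the element $\sum_iY_i^\cL y_i^\vee$ of degree one.
\end{definition}

The twisted operations converge, because $d$ is polynomial modulo each power of $T$. They are gapped by $\sigma$. The curvature vanishes modulo $T^{\delta'}$, since $Y^\cL$ satisfies the relations of $H^0(B_0)$. Modulo the maximal ideal, $CF(\bm L)$ is the complex that computes $\Ext^*_{B_0}(\cL_{p_0},\cL_{p_0})$ from the standard two-step bimodule resolution of a semi-free algebra. Its cohomology is therefore $H^*(L;\End\cL)$.

A \emph{bounding cochain modulo $T^c$} is a Maurer--Cartan element $b=\sum b_iy_i^\vee$ of degree one with coefficients in the maximal ideal of $\Lambda_{<c}^\bG$. With the usual signs, the Maurer--Cartan equation is the finite system
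\begin{equation}\label{eq:mc}
(dy_j)(Y^\cL+b)=0\quad\text{in }\Mat_\ell(\Lambda^\bG_{<c}),\qquad \deg y_j=-1 .
\end{equation}
The \emph{gauge group} consists of the matrices in $GL_\ell(\Lambda^\bG_{<c})$ whose reduction is an automorphism of $\cL$. It acts on $Y^\cL+b$ by conjugation.

\begin{theorem}\label{thm:bc}
Let $c\in(0,\infty]$ and $\bG\supset\bG_L$. The isomorphism classes of sheaf quantizations of $\bm L$ in $\mu_L(X;R^\bG_c)$ are in bijection with the gauge classes of bounding cochains modulo $T^c$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:morita}, a quantization corresponds to a module $\cV$ over $\cA\otimes R_c^\bG$ such that $\cV/T^\epsilon$ is free of rank $\ell$ over $R^\bG_\epsilon$ for some $\epsilon>0$. We apply Lemma~\ref{lem:lift}, with $N=\bK[\bG]^\ell$, to a basis. This gives a morphism $(R_c^\bG)^\ell\to\cV$ which is an isomorphism modulo $T^{\epsilon/2}$, and hence an isomorphism.

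By Proposition~\ref{prop:pres} and adjunction, an $\cA$-module structure on $(R_c^\bG)^\ell$ is a morphism of algebras $B\to\Mat_\ell(R_c^\bG)_*$ in $D(P)$. The source is connective, and the target has no negative cohomology. So the space of such morphisms is the set of graded $P$-algebra homomorphisms on $H^0$. The algebra $H^0(R_c^\bG)_*$ is $T$-adically complete and separated. Hence a homomorphism is the choice of an image $Y_ie^{w_i}$, with $Y_i\in\Mat_\ell(\Lambda^\bG_{<c})$, for each generator $y_i$ of degree $0$ and weight $w_i$. The only conditions are $(dy_j)(Y)=0$ for $\deg y_j=-1$. Two such modules are isomorphic exactly when the tuples $Y$ are conjugate under $GL_\ell(\Lambda^\bG_{<c})$.

Modulo $T^{\delta'}$, the standard quantization corresponds to the constant tuple $Y^\cL$. Every tuple $Y$ is constant modulo a small power of $T$. So $Y$ defines a quantization of $\bm L$ if and only if its constant term is conjugate to $Y^\cL$. After conjugating, we have $Y=Y^\cL+b$ with $b$ a solution of \eqref{eq:mc}. The conjugations that remain form the gauge group.
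\end{proof}

\subsection{The range of the energy}
\begin{corollary}
If $H^2(L;\End\cL)=0$, then $\bm L$ has a sheaf quantization over $\Lambda_0^{\bG_L}$, that is, with $c=\infty$.
\end{corollary}
\begin{proof}
This is the usual induction over $\sigma$ \cite{FOOO}, starting from $b=0$. Suppose that $b$ has exponents in $\sigma$ and that its curvature $m_0^b$ has leading term $T^ao$. The relation $m_1^b(m_0^b)=0$ shows that $o$ is a cocycle of degree two in the reduced complex. So $o=-m_1(b')$ in that complex, and $b+T^ab'$ has curvature of higher order. The process converges because $\sigma$ is discrete.
\end{proof}

We finally show that the hypotheses of Theorem~\ref{thm:B} are needed. The next lemma requires no brane structure.

\begin{lemma}\label{lem:torsion}
Let $L\subset T^*M$ be compact, with displacement energy $e(L)<a$. Then $T^a$ vanishes on every $\cF\in\mu_L(T^*M)$.
\end{lemma}
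\begin{proof}
Choose $\varphi$ of Hofer norm less than $a$ that displaces $L$. By the stability theorem of Asano--Ike~\cite{AI20,AI24}, $T^a\colon\cF\la a\ra\to\cF$ factors through a translate of $\Phi\cF$. Apply Theorem~\ref{thm:low} to a Weinstein neighborhood disjoint from $\varphi(L)$. Then $\cF\otimes R$ lies in the image of $Q$, while $Q^\dagger(\Phi\cF\otimes R)=0$ by \eqref{eq:Q}. So $\uHom(\cF,\Phi\cF)\otimes R=0$, and $\uHom(\cF,\Phi\cF)=0$ by \eqref{eq:nak}.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $L\subset T^*M$ be compact and embedded.
\begin{enumerate}
\item If a brane on $L$ of non-zero finite rank has a sheaf quantization modulo $T^c$, then $c\le e(L)$. In particular, there is a brane on $S^1\times S^2\subset\bC^3$ for which no non-zero local system of finite rank can be quantized with $c=\infty$.
\item The universal local system on the round circle in $T^*\bR$ cannot be quantized with $c=\infty$.
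\item If $L$ has vanishing Maslov class and $\pi_2(L)\otimes\mathbb F_2=0$, then $L$ is non-displaceable.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For $a>e(L)$, we have $T^a=0$ in $\cA$ by Lemma~\ref{lem:torsion}. Hence $T^a$ vanishes on the $\cA$-module $(R_c^\bG)^\ell$, which forces $a\ge c$. For the example, Ekholm--Eliashberg--Murphy--Smith~\cite{EEMS} constructed a Lagrangian embedding $S^1\times S^2\to\bC^3$ with vanishing Maslov class. It is spin and displaceable.

(2), (3) Suppose that a lift $\cU$ of $Q(U)$ exists, that $H^{-1}(C)=0$, and that $1\ne0$ in $H^0(C)$. Let $A$ be the model of $\uEnd(\cU)$ given by Lemma~\ref{lem:lattice}. Then $H^{-1}(A\otimes P_{\delta'})=0$, so $T^{\delta'}$ is injective on $H^0(A)$. The kernel of $H^0(A)\to H^0(\uEnd(\cU)_*)$ is almost zero, so no power of $T$ vanishes on $\cU$. By Lemma~\ref{lem:torsion}, $L$ is non-displaceable.

For the circle, $C$ is concentrated in even degrees, which proves (2). For (3), take $\bK=\mathbb F_2$. Then $L$ has a brane structure, $H^{-1}(C)$ is a sum of copies of $\pi_2(L)\otimes\mathbb F_2$, and $\cU$ exists by Theorem~\ref{thm:univ}.
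\end{proof}

For spin Lagrangians in $\bC^n$ with $\pi_2(L)=0$, statement (3) is a theorem of Li~\cite{Li}, proved there with holomorphic discs.

\appendix
\section{Two lemmas on almost modules}\label{sec:almost}
The derived limit in \eqref{eq:lim} produces almost zero classes in degree one. Both lemmas below remove such terms at the cost of a little energy.

\begin{lemma}\label{lem:lift}
Let $\cV$ be an $R_c$-module in $\cT$, where $c\le\infty$, and let $\epsilon\le c$ be finite. Suppose that $\cV/T^\epsilon\simeq(N\otimes P_\epsilon)^\al$ as $R_\epsilon$-modules, for a weight-graded complex $N$ over $\bK$ with $H^1(N)=0$. Then, for every $x\colon\one\to\cV/T^\epsilon$, the reduction of $x$ modulo $T^{\epsilon/2}$ lifts to $\cV$.
\end{lemma}
\begin{proof}
Write $\cV_a=\cV/T^a$ and $\nu=\epsilon/3$. For $b\le\epsilon$, formula \eqref{eq:lim} identifies $H^1\Hom(\one\la w\ra,\cV_b)$ with $\lim^1$ of the weight spaces of $H^0(N)\otimes P_b$. Since $\lim^1$ is right exact, the reduction maps between these groups are surjective. They are killed by $T^\nu$, because on $\Hom(\one\la w\ra,\cV_b)$ this map factors through $(N\otimes P_b)_{w+\nu}$, which has no $H^1$.

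Let $x_a\colon\one\to\cV_a$ with $\epsilon\le a<c$, and set $b=\min(2\nu,c-a)$. The obstruction to lifting $x_a$ to $\cV_{a+b}$ is a class $o\in H^1\Hom(\one,\cV_b\la a\ra)$. The obstruction to lifting only its reduction modulo $T^{a-\nu}$ is the image of $o$ under the second arrow of
\[
\cV_{b+\nu}\la a\ra\to\cV_b\la a\ra\to\cV_{b+\nu}\la a-\nu\ra .
\]
We have $b+\nu\le\epsilon$. So the first arrow is surjective on $H^1$, and the composite, which is $T^\nu$, is zero on $H^1$. Hence there is $x_{a+b}$ congruent to $x_a$ modulo $T^{a-\nu}$.

We iterate, starting from $x$. If $c$ is finite, the process stops at $\cV$. If $c=\infty$, the classes $x_a$ modulo $T^{a-\nu}$ are compatible, and they lift to $\cV$ by \eqref{eq:nak}.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\cA$ be an algebra in $\cT$ and $C$ a weight-graded dga over $\bK$, with an equivalence of $R_\delta$-algebras $\cA\otimes R_\delta\simeq(C\otimes P_\delta)^\al$. For $0<\delta'<\delta$, there is a complete algebra $A$ in $D(P)$ with $A^\al\simeq\cA$ and $A\otimes P_{\delta'}\simeq C\otimes P_{\delta'}$, compatibly with the given equivalence.
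\end{lemma}
\begin{proof}
The algebra $\bK=P/\fm$ satisfies $\bK\otimes_P\bK\simeq\bK$, and the almost zero complexes are the $\bK$-modules. Hence, if $N\to N'$ has almost zero fiber, then
\begin{equation}\label{eq:recoll}
N\simeq N'\times_{N'\otimes_P\bK}(N\otimes_P\bK).
\end{equation}
Since $P_\delta$ is perfect over $P$, we have $\cA_*\otimes_PP_\delta\simeq(\cA\otimes R_\delta)_*$. So the given equivalence yields a morphism of $P_\delta$-algebras $f\colon C\otimes P_\delta\to\cA_*\otimes_PP_\delta$ with almost zero fiber. Its base change along $P_\delta\to\bK$ is a morphism $C\to\cA_*\otimes_P\bK$. We set
\[
A=\cA_*\times_{\cA_*\otimes_P\bK}C .
\]
The fiber of $A\to\cA_*$ is a $\bK$-module. So $A$ is complete and $A^\al\simeq\cA$.

Let $\bK'=\bK\otimes_PP_{\delta'}$. Both $A\otimes_PP_{\delta'}$ and $C\otimes P_{\delta'}$ are fiber products of $\cA_*\otimes_PP_{\delta'}$ and $C\otimes\bK'$ over $\cA_*\otimes_P\bK'$. For the first, the gluing map is the base change of $f$ along $P_\delta\to\bK\to\bK'$. For the second, by \eqref{eq:recoll}, it is the base change of $f$ along $P_\delta\to P_{\delta'}\to\bK'$. It remains to see that these two morphisms of commutative $P$-algebras agree. Use the Koszul models $P[\theta]$ with $d\theta=T^\delta$ and $P[\theta']$ with $d\theta'=T^{\delta'}$, so that $\bK'=\bK[\theta']$. The first morphism sends $\theta$ to $0$. The second sends $\theta$ to $T^{\delta-\delta'}\theta'$, which is also $0$ in $\bK[\theta']$.
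\end{proof}

\end{document}
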